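\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\ty}[1]{\mathcal O[#1]}
\renewcommand{\epsilon}{\varepsilon}

\title[Arithmetic terms in discrete heat kernel expansions]{Arithmetic terms in discrete heat kernel expansions in planar cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count lattice walks with given endpoints and length in a convex cone of the plane, for any finite non-singular weighted step-set. The leading asymptotic term is due to Denisov and Wachtel, and the lower-order terms found so far are products of powers and logarithms. We determine the next term without assuming that the sides of the cone are rational, and find that it is of a different nature. Besides a logarithm and a biharmonic function, it contains a universal lattice point sum attached to the two slopes. It follows that almost no cone has an expansion in powers and logarithms. If one side is rational, such an expansion exists to second order exactly when the other side is rational too. A quadratic irrational slope produces oscillations that are periodic in $\log n$. A slope with irrationality exponent $\mu$ makes the rate of convergence in the Denisov--Wachtel theorem exactly $n^{-\mu/(2\mu-2)}$, on the logarithmic scale and in the upper limit.
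\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent Let $q(A,B;n)$ be the weighted number of planar lattice walks of length $n$ that go from $A$ to $B$, take their steps in a prescribed set, and never leave a given cone. Denisov and Wachtel \cite{DW} proved that, up to periodicity,
\begin{equation}\label{eq:DW}
q(A,B;n)\sim C(A,B)\,t_c^{-n}\,n^{-\rho-1}.
\end{equation}
The prefactor is a product of discrete harmonic functions, and the exponent is that of Brownian motion. Elvey Price, Nessmann and Raschel \cite{EPNR} asked what comes after this term, and in particular whether functions other than exponentials and powers can occur. By solving one quadrant model with theta functions they discovered logarithms, the first of which has relative size $(\log n)/n$.

The sides of the quadrant are lattice directions, but \eqref{eq:DW} needs no such hypothesis. This leaves three questions for a general cone:
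\begin{itemize}
\item What is the term that follows \eqref{eq:DW}?
\item Are powers and logarithms enough to express it?
\item How fast is the convergence in \eqref{eq:DW}?
\end{itemize}
The answers turn out to depend on the continued fractions of the two slopes.

\subsection{An overview of the results}

A \emph{model} is a finite set $\mathcal S\subset\Z^2$ with positive weights $\omega_s$. We assume that $\mathcal S$ generates $\Z^2$ and lies in no linear half-plane. Let $z_0\in(0,\infty)^2$ minimise $\sum_s\omega_sz^s$, and let $1/t_c$ be the minimum. The random step $\xi$ with $\PP(\xi=s)=t_c\omega_sz_0^s$ is centred, and
\[
q(A,B;n)=t_c^{-n}z_0^{A-B}\,p_n(A,B),
\]
where $p_n$ is the transition probability of the random walk killed on leaving the cone. We state our results for this discrete heat kernel $p_n$.

The differences of steps generate a subgroup $\Lambda_0$ of finite index $d$. We always let $n\to\infty$ through the class modulo $d$ for which $B-A\in n\xi+\Lambda_0$.

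After a unimodular change of coordinates, every closed convex cone of opening in $(0,\pi)$ with apex at the origin has the form
\[
K=\{(i,j):\alpha_1i\le j\le\alpha_2i\},\qquad \alpha_1<\alpha_2 .
\]
Let $\Sigma$ be the covariance matrix of $\xi$. We measure lengths, angles and areas with the norm $|z|^2=z^{\mathsf T}\Sigma^{-1}z$. Let $\theta$ be the opening of $K$, and put
\[
\rho=\frac\pi\theta>1,\qquad \ell_k=|(1,\alpha_k)|,\qquad \kappa=\frac{2^{1-\rho}\,d}{\pi\,\Gamma(\rho)\sqrt{\det\Sigma}} .
\]
Write $\saw{x}=\{x\}-\frac12$ for $x\notin\Z$ and $\saw{x}=0$ for $x\in\Z$, and define
\begin{gather}
G(x)=\frac1{x^2}\left(\frac1{\Gamma(\rho)}\int_{2x^2}^\infty\frac{u^{\rho-1}e^{-u}\,du}{\sqrt{1-2x^2/u}}-1\right),\qquad
\Delta_\alpha(R)=\sum_{m\ge1}\saw{m\alpha}\,G\Bigl(\frac mR\Bigr),\label{eq:G}\\
\cA(n)=\frac{2\rho^2}{\pi\sqrt{\det\Sigma}}\left(\Delta_{\alpha_1}\Bigl(\frac{\sqrt n}{\ell_1}\Bigr)-\Delta_{\alpha_2}\Bigl(\frac{\sqrt n}{\ell_2}\Bigr)\right).\label{eq:A}
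\end{gather}
We call $\cA(n)$ the \emph{arithmetic term}. It is a smoothed excess of lattice points over area in the part of $K$ within distance about $\sqrt n$ of the apex. It depends on the model only through $\Sigma$.

\begin{thm}\label{thm:main}
For every model and every cone $K$ there are non-negative functions $v$ and $\hat v$, positive outside a finite set and harmonic for the killed walk and its reversal, with the following properties.
\begin{enumerate}
\item If neither slope is a Liouville number (rational slopes are allowed), then there are a constant $c_K$, a function $W$ and an exponent $\delta>0$ such that, for fixed $A$ and $B$,
\[
p_n(A,B)=\frac{\kappa}{n^{\rho+1}}\left[v(A)\hat v(B)\Bigl(1+\frac{c_K\log n+\cA(n)}{n}\Bigr)+\frac{W(A,B)}{n}+O(n^{-1-\delta})\right].
\]
The function $W$ is biharmonic in each variable.
\item For arbitrary slopes and every $\epsilon>0$,
\[
p_n(A,B)=\frac{\kappa}{n^{\rho+1}}\left[v(A)\hat v(B)\Bigl(1+\frac{\cA(n)}{n}\Bigr)+O(n^{-1+\epsilon})\right].
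\]
\end{enumerate}
\end{thm}

For rational slopes $\cA(n)$ converges, and the expansion has the shape found in \cite{EPNR}. This case is exceptional. Call \emph{power-log function} a finite sum of terms $Cn^\beta(\log n)^k$ with $\beta\in\R$ and $k\in\mathbb N$. Say that $K$ \emph{has a power-log expansion} if $n^{\rho+1}p_n(A,B)$ is a power-log function up to $o(1/n)$, for some $A,B$ with $v(A)\hat v(B)>0$. This is much weaker than having a complete expansion in powers and logarithms.

Let $\mu(\alpha)$ be the irrationality exponent of $\alpha$. It equals $1$ for rational numbers, is at least $2$ for irrational numbers, and is infinite exactly for Liouville numbers.

\begin{thm}\label{thm:no}
Fix a model.
\begin{enumerate}
\item Suppose that $\mu(\alpha_1)\ne\mu(\alpha_2)$, which holds for instance when exactly one slope is rational. Then $K$ has no power-log expansion. If $\mu$ is the larger exponent and $v(A)\hat v(B)>0$, then
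\[
\limsup_{n\to\infty}\frac1{\log n}\log\left|\frac{n^{\rho+1}p_n(A,B)}{\kappa\,v(A)\hat v(B)}-1\right|=-\frac{\mu}{2\mu-2},
\]
with the value $-\frac12$ for $\mu=\infty$. If moreover the weights are rational, then $\sum_nq(A,B;n)t^n$ is not D-finite.
\item For each $\alpha_1$ that is not a Liouville number, there are at most countably many $\alpha_2$ for which $K$ has a power-log expansion.
\end{enumerate}
\end{thm}

In particular, the assertion that the relative error in \eqref{eq:DW} is $O(n^{-1+\epsilon})$ for all cones with algebraic slopes is equivalent to Roth's theorem. For slopes of degree two we can describe the arithmetic term precisely. If $\alpha_k$ is a quadratic irrational, then $(1,\alpha_k)$ is an eigenvector of a matrix in $\mathrm{SL}_2(\Z)$, with an eigenvalue $\eta_k>1$.

\begin{thm}\label{thm:quad}
If each slope is rational or quadratic, then for some constant $c'$ and some $\delta>0$,
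\[
\cA(n)=c'\log n+\Pi_1(\log n)+\Pi_2(\log n)+O(n^{-\delta}).
\]
The function $\Pi_k$ is constant if $\alpha_k$ is rational. Otherwise it is continuous, periodic with period $2\log\eta_k$, and not constant.
\end{thm}

For example, take the simple walk on $\Z^2$ in the cone $0\le j\le\sqrt3\,i$ of opening $\pi/3$. Brownian motion in this cone is solved by the reflection principle, and its expansion contains only powers. For the walk and for even $n$ we obtain
\[
q(0,0;n)=C\,\frac{4^n}{n^4}\left(1+\frac{c\log n+\Pi(\log n)}{n}+O(n^{-1-\delta})\right),
\]
where $\Pi$ is a non-constant function of period $2\log(2+\sqrt3)$.

Our results stop at relative order $1/n$, and we do not construct the later terms. The contributions of two irrational sides can cancel (Section~\ref{sec:modular}), and we do not determine all the cones in which they do.

The proof uses no functional equation. We study the walk near one side in Section~\ref{sec:side}, and in Section~\ref{sec:approx} we approximate the heat kernel with a relative error slightly smaller than $n^{-1/2}$. In Section~\ref{sec:exp} we pair the approximations for the walk and for its reversal, which squares the error. What remains is a sum along the boundary, and an exact identity for ladder heights turns it into $\cA(n)$. Theorems~\ref{thm:no} and~\ref{thm:quad} are proved in Section~\ref{sec:arith}.

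\subsection{Earlier literature}

\subsubsection*{First-term asymptotics}
The estimate \eqref{eq:DW} is proved in \cite{DW}, and a local limit theorem for non-lattice walks in \cite{PPS}. Harmonic functions in cones of opening $\pi/m$ are computed in \cite{DEW}. Irrationality of $\rho$ is used in \cite{BRS} to exclude D-finiteness. That argument does not apply to the example above, where $\rho=3$.

\subsubsection*{Lower-order terms}
The role of polyharmonic functions was identified in \cite{CFR}. Complete expansions have been obtained for orbit-summable quadrant models \cite{Ne}, for the models of \cite{EPNR}, and on the half-line \cite{DTW,Ta}. We know of no earlier determination of a second term in a cone with an irrational side.

\subsubsection*{Lattice points under a line}
Sums of $\saw{m\alpha}$ were studied by Hardy and Littlewood \cite{HL} and by Hecke \cite{He}; see also \cite{Be}. The growth exponent and the periodicity that we establish for $\Delta_\alpha$ are smoothed forms of their results. Diophantine properties are also known to limit Edgeworth expansions of unconstrained sums, by work of Bobkov \cite{Bo} and of Dolgopyat and Fernando \cite{DF}. This is the closest earlier phenomenon.

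\subsubsection*{Boundary layers}
Shifting the boundary by the mean overshoot is Siegmund's corrected diffusion approximation \cite{Si}. Correctors along irrational sides and the compactness method of Appendix~\ref{app} come from homogenization \cite{GVM,AL}. Pairing a direct and an adjoint approximation is a classical device of numerical analysis.

\subsection{Notation and standard facts}

We put $Pf(z)=\E f(z+\xi)$, $P_Kf=1_KP(1_Kf)$ and $\langle f,g\rangle=\sum_{z\in\Z^2}f(z)g(z)$. A hat refers to the reversed step $-\xi$. With $\varphi\in[0,\theta]$ the polar angle, let
\[
h(z)=|z|^\rho\sin\rho\varphi,\qquad r=1+|z|,\qquad D=1+\operatorname{dist}(z,\partial K),\qquad \bar h=r^{\rho-1}D .
\]
Constants may depend on the model, on $K$, and on $A$ and $B$. The letter $\delta$ denotes a positive number smaller than $\min(\rho-1,\frac12)$, which we decrease finitely many times. The \emph{increments} of $f$ are the differences $f(z+s)-f(z)$ with $s\in\mathcal S$. For irrational $\alpha$ we put $\sigma(\alpha)=1-1/(\mu(\alpha)-1)$.

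Let $S_k$ be the free walk. We use the following standard facts; see \cite[Ch.~2 and~5]{LL} and \cite[Ch.~2]{KN}.
\begin{itemize}
\item[(F1)] $\PP(S_k=z)\le C/k$. For $u\in\Lambda_0$, the laws of $S_k$ and $S_k+u$ are within $C|u|/\sqrt k$ in total variation.
\item[(F2)] A non-degenerate centred real walk with bounded steps, started at $y\ge0$, stays non-negative for $k$ steps with probability at most $C(1+y)/\sqrt k$.
\item[(F3)] Let $\alpha$ be irrational, and let $\phi$ be $1$-periodic with mean zero and variation at most $1$ over a period. The sum of $\phi(i\alpha)$ over any $I\ge2$ consecutive integers is $O(I^{\sigma(\alpha)+\epsilon})$. It is $O(\log I)$ if $\alpha$ has bounded partial quotients.
\end{itemize}

The Mellin transform of $G(x)+x^{-2}$ is computed for $\Re s>2$ by exchanging the two integrals. Continuing it to $0<\Re s<2$ gives
\begin{equation}\label{eq:mellin}
G^*(s)=\int_0^\infty G(x)x^{s-1}dx=2^{-s/2}\sqrt\pi\;\frac{\Gamma(\rho-1+\frac s2)\,\Gamma(\frac s2-1)}{\Gamma(\rho)\,\Gamma(\frac{s-1}2)} .
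\end{equation}
Hence $G(x)=\frac1{\rho-1}+O(x^\delta)$ at $0$ and $G(x)=O(x^{-2})$ at infinity, and these estimates can be differentiated. In particular
\begin{equation}\label{eq:slow}
\cA(n)=O(n^{1/2}),\qquad \cA'(n)=O(n^{-1/2}).
\end{equation}

\section{The walk near one side}\label{sec:side}

\noindent Until Section~\ref{sec:liouville} we assume that neither slope is a Liouville number. We describe the lower side and write $\alpha=\alpha_1$, $\ell=\ell_1$. The upper side reduces to it by the reflection $j\mapsto-j$, which replaces $\alpha_2$ by $-\alpha_2$.

Let $x$ and $y$ be orthonormal coordinates along the side and along its inner normal. For some constants $a>0$ and $a'$,
\begin{equation}\label{eq:coord}
y(i,j)=a(j-\alpha i),\qquad x(i,j)=\ell i+a'y(i,j).
\end{equation}
The closure of $y(\Z^2)$ is either $\R$ or a discrete subgroup. All heights $y$ are taken in this group, and $dy$ denotes its Haar measure of density one.

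\subsection{Harmonic functions of the half-plane}

\begin{lem}\label{lem:grad}
Suppose that $|f|\le M$ and $|Pf-f|\le M/L^2$ in the ball of large radius $L$ about $z$. Then $|f(z+u)-f(z)|\le C_\epsilon M|u|L^{\epsilon-1}$ for $u\in\Z^2$ with $|u|\le L/2$.
\end{lem}

\begin{proof}
Set $f=0$ outside the ball. With $P'=(1+P)/2$ and $k=\lfloor L^{2-2\epsilon}\rfloor$, write $f=P'^kf+\sum_{j<k}P'^j(f-P'f)$. The lazy walk moves by more than $L/4$ in $k$ steps with a probability smaller than any power of $1/L$. Apply (F1) to each term; for the lazy walk, $\Lambda_0=\Z^2$.
\end{proof}

Let $Y_k=y(S_k)$ and $\tau_y=\min\{k\ge0:y+Y_k<0\}$. Let $Z=S_{\tau_0}$ be the first descending ladder point, and put $H(y)=-\E Y_{\tau_y}$. This function vanishes for $y<0$. For $y\ge0$ it is positive, non-decreasing, harmonic, and equal to $y+O(1)$. Define
\[
\varpi(y)=1_{y<0}\,\E\hat H(y-y(\xi)).
\]

\begin{lem}\label{lem:ladder}
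For $y<0$ we have $\varpi(y)=\PP(y(Z)\le y)/(2\E|y(Z)|)$. Moreover $\PP(|Z|>t)\le C/t$.
\end{lem}

\begin{proof}
Decomposing at the last step gives $\PP(y(Z)\le y)=\E N(y-y(\xi))$, where $N(t)=\sum_k\PP(\tau_0>k,\,Y_k\le t)$. By the duality lemma \cite[Ch.~XII]{Fe}, $N$ is the renewal function of the weak ascending ladder heights. It is proportional to that of the strict ones, and hence to $\hat H$ by Wald's identity. To find the constant, integrate $\varpi=\hat P\hat H-\hat H$ against $\chi(y/L)$ for a smooth cutoff $\chi$ and let $L\to\infty$. This gives $\int\varpi=\frac12\int_0^\infty y\chi''(y)\,dy=\frac12$.

For integer $t$, (F2) gives $\PP(|Z|>t)\le\PP(\tau_0>t^2)+2t^{-2}\E\min(\tau_0,t^2)\le C/t$.
\end{proof}

Thus $2\varpi$ is the stationary overshoot density of the descending ladder process. Put
\begin{gather*}
b=-2\int y\,\varpi(y)\,dy,\qquad \beta_0(y)=y+b-H(y),\qquad \gamma(y)=\E\bigl[x(\xi)\beta_0(y+y(\xi))\bigr],\\
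\beta_1(y)=\sum_{k\ge0}\E[\gamma(y+Y_k);\,\tau_y>k].
\end{gather*}
For $y\ge0$ we have $P\beta_0=\beta_0$ and $P\beta_1=\beta_1-\gamma$. For $y<0$ we have $\beta_0=y+b$ and $\beta_1=0$.

\begin{lem}\label{lem:beta}
For $y\ge0$ and $k=0,1$, the function $\beta_k$ is $O((1+y)^{k-\delta})$ and its increments are $O((1+y)^{k-1-\delta})$.
\end{lem}

\begin{proof}
Since $\beta_0$ is bounded, Lemma~\ref{lem:grad} gives $\beta_0(y+y(u))-\beta_0(y)=O(y^{-1/4})$ for $|u|\le\sqrt y$. By (F3), the heights of these vectors $u$ approximate every bounded height $t$, from both sides, within $O(y^{-\delta})$. For rational $\alpha$ they attain it. As $H$ is monotone, $\beta_0(y+t)-\beta_0(y)=O(y^{-\delta})$ for bounded $t$.

We have $\beta_0(y)=b+\E[y+Y_{\tau_y}]$, so stationarity gives $\int\beta_0(y+t)\varpi(t)\,dt=0$ for $y\ge0$. Hence $\beta_0=O(y^{-\delta})$. Lemma~\ref{lem:grad} then bounds the increments of $\beta_0$, and also $\gamma$, because $\xi$ is centred.

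For large $y_0$, Taylor's formula gives $(1-P)(y+y_0)^{1-\delta}\ge c(y+y_0)^{-1-\delta}$. Therefore $|\beta_1|\le C(1+y)^{1-\delta}$, and Lemma~\ref{lem:grad} bounds the increments of $\beta_1$.
\end{proof}

\subsection{Sums along the side}

The \emph{column sums} of a function $\phi(y)$ with bounded support are the numbers $\sum_j\phi(y(i,j))$. We say that a sequence $(c_i)$ has \emph{strong mean} $\bar c$ if $\sum_{i=1}^Ic_i=\bar cI+O(I^{1-\delta})$ for some $\delta>0$. The second part of the next lemma is the source of the arithmetic term.

\begin{lem}\label{lem:columns}
\begin{enumerate}
\item Let $\phi$ have bounded support and bounded variation. The column sums of $\phi$, and those of its product with a translate of $\beta_1$ or $\hat\beta_1$, have a strong mean.
\item The column sums $\Omega_i$ of $(y+b)\varpi(y)$ have strong mean $0$. The partial sums of $\Omega_i+\frac12\saw{i\alpha}$ have a strong mean.
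\end{enumerate}
\end{lem}

\begin{proof}
For rational $\alpha$ all column sums are periodic, and both $\Omega_i$ and $\saw{i\alpha}$ have mean zero. So let $\alpha$ be irrational.

(1) The claim for $\phi$ is (F3). On a bounded interval, the first $N$ terms of the series for $\beta_1$ have total variation $O(N)$, because $H$ is monotone and equal to $y+O(1)$. By Lemma~\ref{lem:beta}, H\"older's inequality and (F2), the remainder $\E[\beta_1(y+Y_N);\tau_y>N]$ is $O(N^{-\delta/2})$. Apply (F3) with $N$ a small power of $I$.

(2) Put $t_i=\{-i\alpha\}$, and let $k$ be the first coordinate of $Z$. The least non-negative height in column $i$ is $at_i$. Since $Z$ is a lattice vector, the least height in that column which is at least $y(Z)$ equals $y(Z)+at_{i-k}$. The polynomial $\mathsf p(y)=y^2/(2a)+(b/a-\frac12)y$ satisfies $\mathsf p(y+a)-\mathsf p(y)=y+b$. So the sum of $y+b$ over the heights of column $i$ in $[y(Z),0)$ is
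\[
\mathsf p(at_i)-\mathsf p\bigl(y(Z)+at_{i-k}\bigr)=-y(Z)t_i-\mathsf p(y(Z))+\phi_Z(t_i)-\phi_Z(t_{i-k}).
\]
Here $\phi_Z(t)$ is $\mathsf p(at)+y(Z)t$ minus its mean over $[0,1]$. Lemma~\ref{lem:ladder} gives $b=\E y(Z)^2/(2\E|y(Z)|)$, whence $\E\mathsf p(y(Z))=\frac12\E|y(Z)|$. Taking expectations, we obtain
\begin{equation}\label{eq:cobound}
\Omega_i=-\frac12\saw{i\alpha}+\frac{\E[\phi_Z(t_i)-\phi_Z(t_{i-k})]}{2\E|y(Z)|}.
\end{equation}
The sum of $\phi_Z(t_i)-\phi_Z(t_{i-k})$ over $1\le i\le I$ is $T(I)-T(0)$, where $T(I)=\sum_{I-k<i\le I}\phi_Z(t_i)$, with the usual sign convention for $k<0$. By (F3), $|T(I)|\le C|k|^{1-\delta}$ and
\[
\Bigl|\sum_{I=1}^JT(I)\Bigr|\le C\min\bigl(J|k|^{1-\delta},|k|J^{1-\delta}\bigr)\le C(J|k|)^{1-\delta/2}.
\]
These bounds have finite expectation by Lemma~\ref{lem:ladder}, and both claims follow.
\end{proof}

\section{An approximate heat kernel}\label{sec:approx}

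\noindent Put $\cL f(t,z)=f(t+1,z)-Pf(t,z)$. We say that $f(t,z)$ has \emph{type} $w(z)$, and write $f=\ty{w}$, if the following two conditions hold:
\begin{itemize}
\item $|f(t,z)|\le Cw(z)(1+t)^{-\rho-1}e^{-cr^2/(1+t)}$ for $t\ge0$;
\item $t^{\rho+1}f(t,z)$ extends holomorphically to $|t|\ge2r^2$, including $t=\infty$, and is bounded there by $Cw(z)$.
\end{itemize}
The basic example is
\[
\Phi(t,z)=t^{-\rho-1}h(z)e^{-|z|^2/2t}.
\]
It solves $\partial_t\Phi=\frac12\nabla^2\Phi$ in a cone slightly larger than $K$, and it is odd across each side. For $|z|\ge r_0$, with $r_0$ a large constant, a derivative of order $j$ in $t$ and $k$ in $z$ has type $r^{\rho-2j-k}$. This remains true after a bounded shift of $z$ and a shift of $t$ by a number in $[0,1]$. Taylor's formula with integral remainder can therefore be used within this notation.

\subsection{The interior}

Let $T_k(\lambda)=\E(\lambda\cdot\xi)^k/k!$. Choose a vector $\mathbf Q(\lambda)$ of two quadratic forms with $\lambda\cdot\mathbf Q(\lambda)=-T_3(\lambda)$. We may add $l(\lambda)\lambda^\perp$ to $\mathbf Q$, for any linear form $l$. In the coordinates of a side with unit direction $e$, this changes the mixed coefficient of $e\cdot\mathbf Q$ by $\pm l(e)$. So we can make this coefficient vanish for both sides.

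Then $\Phi_1=z\cdot\mathbf Q(\nabla)\Phi$ satisfies $(\partial_t-\frac12\nabla^2)\Phi_1=T_3(\nabla)\Phi$. It vanishes on both sides, because $\partial_x^2\Phi$ and $\partial_y^2\Phi$ do. Let $\zeta$ be the vector whose height above each side is the constant $b$ of that side, and put
\[
U^{\rm i}(t,z)=(\Phi+\Phi_1)(t,z+\zeta).
\]
Taylor's formula gives
\begin{equation}\label{eq:bulk}
\cL U^{\rm i}=\Xi+\ty{r^{\rho-5}},\qquad \Xi=\bigl(\tfrac12\partial_t^2-T_4(\nabla)\bigr)\Phi-T_3(\nabla)\Phi_1=\ty{r^{\rho-4}}.
\end{equation}
For a given side, let $F(t,x)$ be the value of $\partial_yU^{\rm i}$ on the line $y=-b$. For bounded $y$,
\begin{equation}\label{eq:F}
U^{\rm i}=(y+b)F+\ty{r^{\rho-3}},\qquad F=F_0+F_1,\qquad F_0=\rho\,x^{\rho-1}t^{-\rho-1}e^{-x^2/2t}.
\end{equation}
Here $F_1(t,x)$ has type $r^{\rho-2}$, and derivatives lower the type as they do for $\Phi$.

\subsection{The sides}

For each side let $\chi$ be a smooth function of the polar angle, equal to $1$ near the side and supported in a narrow sector around it. Put
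\[
U^{\rm s}=-\sum_{\text{sides}}\chi\cdot\bigl(F\beta_0(y)+\partial_xF\,\beta_1(y)\bigr).
\]
We set $U^{\rm i}=U^{\rm s}=0$ for $|z|<r_0$. By Lemma~\ref{lem:beta}, on $K$ we have $U^{\rm s}=\ty{r^{\rho-1}D^{-\delta}}$ and
\begin{align*}
(P-1)(\chi F\beta_0)&=\nabla(\chi F)\cdot\E[\xi\beta_0(y+y(\xi))]+\ty{r^{\rho-3}D^{-\delta}}\\
&=\chi\,\partial_xF\,\gamma+\ty{r^{\rho-3}D^{-\delta}},\\
(P-1)(\chi\,\partial_xF\beta_1)&=-\chi\,\partial_xF\,\gamma+\nabla(\chi\,\partial_xF)\cdot\E[\xi\beta_1(y+y(\xi))]+\ty{r^{\rho-4}D^{1-\delta}}\\
&=-\chi\,\partial_xF\,\gamma+\ty{r^{\rho-3}D^{-\delta}}.
\end{align*}
We used that $\xi$ is centred and that $D\asymp r$ wherever $\nabla\chi\ne0$. The time difference of $U^{\rm s}$ also has type $r^{\rho-3}D^{-\delta}$. Just outside $K$ we have $U^{\rm i}+U^{\rm s}=\ty{r^{\rho-3}}$, by \eqref{eq:F}. Hence $U^0=1_K(U^{\rm i}+U^{\rm s})$ satisfies
\begin{equation}\label{eq:res0}
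\cL U^0=\ty{r^{\rho-3}D^{-\delta}}\quad\text{on }K.
\end{equation}

\subsection{The apex}

The following lemma, like Lemma~\ref{lem:error} below, is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:barrier}
There are functions $B_\nu\asymp r^{\nu-1}D$ on $K$ such that $B_\nu-P_KB_\nu\ge c\,r^{\nu-3/2}D^{-1/2}$ for $|\nu|<\rho$, and $P_KB_{\rho+2}\le B_{\rho+2}+C\bar h$.
\end{lem}

Let $v^0=\lim_{t\to\infty}t^{\rho+1}U^0$. By \eqref{eq:res0}, $|P_Kv^0-v^0|\le Cr^{\rho-3}D^{-\delta}$. Lemma~\ref{lem:barrier} with $\nu=\rho-1-\delta$ shows that
\[
\psi=\sum_{k\ge0}P_K^k(P_Kv^0-v^0)
\]
converges and is $O(r^{\rho-2-\delta}D)$. By Lemma~\ref{lem:grad}, after decreasing $\delta$, its increments are $O(r^{\rho-2-\delta})$.

The function $v=v^0+\psi$ satisfies $P_Kv=v$ and $v=h+O(r^{\rho-1})$. At bounded distance from a side, $v=\rho x^{\rho-1}H(y)+O(r^{\rho-2})$. So $v\asymp\bar h$ outside a finite set. Since $v=P_K^kv$ and the walk leaves $K$ almost surely, $v\ge0$. This is the function $v$ of Theorem~\ref{thm:main}.

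Our approximate heat kernel is
\[
U=U^0+\psi g,\qquad g(t,z)=t^{-\rho-1}e^{-(1+|z|^2)/t}.
\]
It vanishes at $t=0$ and outside $K$. By the bounds on $\psi$, its increments and $P_K\psi-\psi$,
\begin{equation}\label{eq:res}
U-U^{\rm i}=\ty{r^{\rho-1}D^{-\delta}},\qquad \cL U=\ty{r^{\rho-3}D^{-\delta}}\qquad\text{on }K.
\end{equation}
Because $v$ is harmonic, $t^{\rho+1}\cL U$ now vanishes at $t=\infty$. The Schwarz lemma improves the second bound to
\begin{equation}\label{eq:res2}
|\cL U(t,z)|\le C(1+t)^{-\rho-2}r^{\rho-1}D^{-\delta}e^{-cr^2/(1+t)}\qquad(z\in K).
\end{equation}

\subsection{The error}

From now on, $U(m,\cdot)$ and $U^{\rm i}(m,\cdot)$ are restricted to the coset $B-m\xi+\Lambda_0$, and $\hat U(m,\cdot)$ to the coset $A+m\xi+\Lambda_0$. These restrictions are compatible with $\cL$ and $\hat\cL$. In the sums below they confine $m$ to a class modulo $d$ that depends on $z$. Put
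\[
\mathsf U=\kappa\hat v(B)U,\qquad \cE(m)=p_m(\cdot,B)-\mathsf U(m),\qquad \cR=1_K\cL\mathsf U,
\]
so that $\cE(m+1)=P_K\cE(m)-\cR(m)$. Define $\hat{\mathsf U}=\kappa v(A)\hat U$, $\hat\cE$ and $\hat\cR$ in the same way from $p_m(A,\cdot)$.

\begin{lem}\label{lem:error}
The $\ell^2$ norms of $\cE(m)$ and $\hat\cE(m)$ are $O(m^{-(\rho+2+\delta)/2})$.
\end{lem}

\section{The expansion}\label{sec:exp}

\noindent Call a sequence \emph{regular} if it equals $C_0+C_1/n+O(n^{-1-\delta})$ for some $\delta>0$, along the relevant class modulo $d$. We write $\equiv$ for equality up to a regular sequence. We shall prove that
\begin{equation}\label{eq:goal}
n^{\rho+1}p_{n+1}(A,B)\equiv\kappa\,v(A)\hat v(B)\,\frac{c_K\log n+\cA(n)}{n}.
\end{equation}

\subsection{A criterion for regularity}

\begin{lem}\label{lem:reg}
Let $f$ and $g$ have types $w$ and $w'$. Let $\nu_z$ be $d$-periodic signed measures on $\R$ with uniformly bounded variation over a period. For $n$ in a fixed class modulo $d$,
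\[
n^{\rho+1}\int_{[0,n]}f(n-t,z)g(t,z)\,\nu_z(dt)=\frac{ww'}{r^{2\rho}}\left(a_0(z)+a_1(z)\frac{r^2}n+O\Bigl(\Bigl(\frac{r^2}n\Bigr)^{1+\delta}\Bigr)\right),
\]
where $a_0$, $a_1$ and the whole bracket are bounded.
\end{lem}

\begin{proof}
By symmetry we may consider only $t\le n/2$. There $n^{\rho+1}|f(n-t,z)|\le Cw$, and
\[
\int_0^\infty|g|\,(t+r^2)^\beta\,d|\nu_z|\le Cw'r^{2\beta-2\rho}\qquad(0\le\beta<\rho).
\]
So the bracket is bounded, which suffices when $n\le8r^2$. For larger $n$, Cauchy's estimates give
\[
n^{\rho+1}f(n-t,z)=f_0+\frac{f_1+(\rho+1)tf_0}{n}+O\Bigl(w\Bigl(\frac{t+r^2}{n}\Bigr)^{1+\delta}\Bigr),
\]
with $|f_0|\le Cw$ and $|f_1|\le Cwr^2$. Integrate against $g\,d\nu_z$ and extend the integrals of the first two terms to infinity. The case $\beta=1+\delta$ bounds all the errors.
\end{proof}

Since $\delta$ can be taken as small as we wish, the sum of these expressions over $z$ is regular in each of the following cases:
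\begin{itemize}
\item[(R1)] $z$ ranges over $K$ and $ww'\le Cr^{2\rho-4}D^{-\delta}$;
\item[(R2)] $z$ ranges over a strip of bounded width along a side and $ww'\le Cr^{2\rho-3-\delta}$.
\end{itemize}
In particular, finitely many points $z$ can always be ignored. We write
\[
\{f,g\}=n^{\rho+1}\sum_{m=0}^n\langle f(n-m),g(m)\rangle,\qquad (f\star g)(z)=n^{\rho+1}\int_0^nf(n-t,z)g(t,z)\,dt .
\]
For functions built from $\Phi$, the sum over a class of $m$ differs from $\frac1df\star g$ by the integral of a time derivative against a bounded periodic function. This lowers $ww'$ by a factor $r^2$, and the difference satisfies (R1) or (R2) wherever we make this replacement.

\subsection{Pairing the two approximations}

Let $J(m)=\langle\hat\cE(n+1-m),\cE(m)\rangle$. Then
\begin{gather*}
J(0)=p_{n+1}(A,B)-\hat{\mathsf U}(n+1,B),\\
J(m+1)-J(m)=\langle\hat\cR(n-m),\cE(m)\rangle-\langle\hat\cE(n-m),\cR(m)\rangle .
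\end{gather*}
Duhamel's formula gives $\mathsf U(n+1,A)=\sum_{m\le n}\langle p_{n-m}(A,\cdot),\cR(m)\rangle$. With $N=\lfloor n/2\rfloor$, these identities combine into
\begin{multline}\label{eq:pair}
p_{n+1}(A,B)=-\sum_{m\le n}\langle\hat{\mathsf U}(n-m),\cR(m)\rangle+\mathsf U(n+1,A)+\hat{\mathsf U}(n+1,B)+J(N)\\
-\sum_{m<N}\langle\hat\cR(n-m),\cE(m)\rangle-\sum_{N\le m\le n}\langle\hat\cE(n-m),\cR(m)\rangle .
\end{multline}

After multiplication by $n^{\rho+1}$, every term on the right except the first is regular. This is clear for $\mathsf U$ and $\hat{\mathsf U}$, and $J(N)=O(n^{-\rho-2-\delta})$ by Lemma~\ref{lem:error}. The last two sums are symmetric, so consider the first of them. For $m<N$, \eqref{eq:res}, \eqref{eq:res2} and Cauchy's estimates give, on the relevant coset,
\[
n^{\rho+2}\hat\cR(n-m,z)=r^{\rho-1}D^{-\delta}\Bigl(a_2(z)+O\Bigl(\Bigl(\frac{m+r^2}n\Bigr)^{\delta/2}\Bigr)\Bigr)
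\]
with $a_2$ bounded. The function $\cE(m)$ has Gaussian tails on the scale $\sqrt m$. So Lemma~\ref{lem:error} and the Cauchy--Schwarz inequality give
\[
\sum_z|\cE(m,z)|\,r^{\rho-1}D^{-\delta}(m+r^2)^{\delta/2}=O(m^{-1-\delta/2+\epsilon}).
\]
This is summable in $m$, so the sum equals $n^{-\rho-2}(C+O(n^{-\delta/2}))$. We conclude that
\begin{equation}\label{eq:reduce}
n^{\rho+1}p_{n+1}(A,B)\equiv-\kappa^2v(A)\hat v(B)\,\{\hat U,\cL U\}.
\end{equation}

All our functions vanish at time $0$, so summation by parts gives
\[
\{\hat U,\cL U\}=\{\hat U,\cL U^{\rm i}\}+\{\hat\cL\hat U,U-U^{\rm i}\}.
\]
In the last term, the points of $K$ contribute a regular sequence, by \eqref{eq:res} and (R1). Outside $K$ we have $\hat\cL\hat U=-\hat P\hat U$ and $U=0$. Therefore
\begin{equation}\label{eq:split}
\{\hat U,\cL U\}\equiv\{\hat U,\cL U^{\rm i}\}+\{1_{K^c}\hat P\hat U,U^{\rm i}\}.
\end{equation}

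\subsection{The logarithmic term}

On $K$ we have $\hat U=\Phi+\ty{r^{\rho-1}}$. By \eqref{eq:bulk} and (R1), the first term of \eqref{eq:split} is, up to a regular sequence, $\frac1d\sum(\Phi\star\Xi)(z)$, summed over $z\in K\setminus\{0\}$.

We replace this sum by an integral. Averaging over a lattice cell costs one space derivative, so (R1) applies. The cells that meet $\partial K$ are covered by (R2).

By homogeneity, $(\Phi\star\Xi)(z)=|z|^{-4}\Theta(z/\sqrt n)$. By Lemma~\ref{lem:reg}, $\Theta$ is bounded and $\Theta(u)=\Theta_0(\varphi)+\Theta_1(\varphi)|u|^2+O(|u|^{2+2\delta})$. Hence
\begin{equation}\label{eq:log}
-\kappa\{\hat U,\cL U^{\rm i}\}\equiv-\frac{\kappa\sqrt{\det\Sigma}}{d\,n}\int_{u\in K,\ |u|>n^{-1/2}}\frac{\Theta(u)}{|u|^4}\,du\equiv c_K\frac{\log n}n,
\end{equation}
where
\[
c_K=-\frac{1}{2^{\rho}\pi\Gamma(\rho)}\int_0^\theta\Theta_1(\varphi)\,d\varphi .
\]
This constant depends only on $K$ and on the moments of $\xi$ of order at most four.

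\subsection{The arithmetic term}\label{sec:bdry}

Consider the part of the second term of \eqref{eq:split} that comes from the lower side. For bounded $y$ of either sign,
\[
\hat U=\hat F\hat H(y)-\partial_x\hat F\,\hat\beta_1(y)+\ty{r^{\rho-2-\delta}}.
\]
So for $y<0$,
\begin{gather*}
\hat P\hat U=\hat F\varpi(y)+\partial_x\hat F\,\varpi_1(y)+\ty{r^{\rho-2-\delta}},\\
\varpi_1(y)=-\E\bigl[x(\xi)\hat H(y-y(\xi))+\hat\beta_1(y-y(\xi))\bigr].
\end{gather*}
Multiply by the expression \eqref{eq:F} for $U^{\rm i}$, expand around $x=\ell i$ using \eqref{eq:coord}, and sum over each column. By (R2), the contribution of the side is, up to a regular sequence,
\begin{equation}\label{eq:cols}
\frac1d\sum_{i\ge i_0}\Bigl[\Omega_i\,F_0\star F_0+\Omega_i\,(F_0\star F_1+\hat F_1\star F_0)+\Omega_i'\,F_0\star\partial_xF_0\Bigr](\ell i).
\end{equation}
Here $i_0$ is a large constant, and $\Omega'_i$ are the column sums of $1_{y<0}(y+b)(\varpi_1+2a'y\varpi)$. They have a strong mean by Lemma~\ref{lem:columns}(1).

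The last two terms of \eqref{eq:cols} have $ww'=r^{2\rho-3}$, which just fails (R2). However, such a term is regular if its coefficients have strong mean zero. Indeed, summation by parts replaces them by coefficients $O(i^{1-\delta})$ and gains one derivative in $x$. This disposes of the second term, and it reduces the third to the case of constant coefficients. In that case we use $F_0\star\partial_xF_0=\frac12\partial_x(F_0\star F_0)$: the sum telescopes, up to an error covered by (R2).

The same argument, after one more summation by parts, shows that $\Omega_i$ may be replaced by $-\frac12\saw{i\alpha}$ in the first term. This is where Lemma~\ref{lem:columns}(2) is used.

The substitution $u=nx^2/(2t(n-t))$ in the convolution gives
\[
(F_0\star F_0)(x)=2^{\rho+1}\rho^2\,\Gamma(\rho)\left(\frac1{x^2}+\frac1nG\Bigl(\frac x{\sqrt n}\Bigr)\right).
\]
The term $x^{-2}$ contributes a constant. So the lower side contributes
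\begin{equation}\label{eq:oneside}
-\frac{2^\rho\rho^2\,\Gamma(\rho)}{d\,n}\,\Delta_\alpha\Bigl(\frac{\sqrt n}{\ell}\Bigr)
\end{equation}
up to a regular sequence. The upper side gives the same expression with $(\alpha,\ell)=(-\alpha_2,\ell_2)$. Their sum, multiplied by $-\kappa$, is $\cA(n)/n$. With \eqref{eq:reduce}--\eqref{eq:log}, this proves \eqref{eq:goal}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By \eqref{eq:slow}, we may replace $p_{n+1}$ by $p_n$ in \eqref{eq:goal}. The constant term of the regular sequence is $\lim n^{\rho+1}p_n(A,B)$. By Lemma~\ref{lem:error} and a Riemann sum,
\[
p_n(A,B)=\langle\hat{\mathsf U}(n-N),\mathsf U(N)\rangle+o(n^{-\rho-1})=\bigl(\kappa v(A)\hat v(B)+o(1)\bigr)n^{-\rho-1}.
\]
This proves the expansion. Substituting it into $p_{n+1}(\cdot,B)=P_Kp_n(\cdot,B)$ gives
\[
(P_K-1)W(\cdot,B)=-(\rho+1)\hat v(B)\,v .
\]
So $W$ is biharmonic in $A$, and similarly in $B$.
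\end{proof}

\subsection{Liouville slopes}\label{sec:liouville}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Lemma~\ref{lem:ladder} and the identity \eqref{eq:cobound} hold for every irrational slope. The function $\beta_0$ is always bounded, so its increments and $\gamma$ are $O((1+y)^{\epsilon-1})$ by Lemma~\ref{lem:grad}.

For a Liouville side, define $\beta_1=\beta_1(x,y)$ by the same series as before, with $\gamma(\cdot)$ replaced by $\gamma(\cdot)\chi_0(\cdot/x)$. Here $\chi_0$ is smooth, has compact support, and equals $1$ on $[0,1]$. The $k$-th derivative in $x$ of this source is $O(x^{2\epsilon-k}(1+y)^{-1-\epsilon})$. On the support of $\chi$, the bounds of Lemma~\ref{lem:beta} therefore hold with $\delta=0$ and an extra factor $r^{C\epsilon}$, and each derivative in $x$ gains a factor $1/r$. Section~\ref{sec:approx} goes through with $r^{C\epsilon}$ in place of $D^{-\delta}$ and $r^{-\delta}$, and Lemma~\ref{lem:error} holds with $-C\epsilon$ in place of $\delta$.

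Now call a sequence regular if it is $C_0+O(n^{-1+C\epsilon})$. The estimates after \eqref{eq:pair} again give \eqref{eq:reduce}. The bracket in Lemma~\ref{lem:reg} is $a_0+O((r^2/n)^{1-\epsilon'})$ for every $\epsilon'\in(0,1)$. So (R1) and (R2) only require $ww'\le Cr^{2\rho-4+C\epsilon}$ and $ww'\le Cr^{2\rho-3+C\epsilon}$. This covers everything except the first term of \eqref{eq:cols}.

By \eqref{eq:cobound}, the partial sums of $\Omega_i+\frac12\saw{i\alpha}$ up to $I$ are $O(\E\min(|Z|,I))=O(\log I)$. One summation by parts then gives \eqref{eq:oneside}.
\end{proof}

\section{Behaviour of the arithmetic term}\label{sec:arith}

\noindent Summation by parts, together with (F3), gives
\begin{equation}\label{eq:upper}
\Delta_\alpha(R)=\begin{cases}C+O(R^{-\delta})&\text{if $\alpha$ is rational,}\\ O(\log R)&\text{if $\alpha$ has bounded partial quotients,}\\ O(R^{\sigma(\alpha)+\epsilon})&\text{for every irrational $\alpha$.}\end{cases}
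\end{equation}
By \eqref{eq:slow}, the asymptotic statements below pass freely between a class of integers $n$ and all real $n$.

\subsection{Changing the test function}

For a function $f$, put $\Delta^f_\alpha(R)=\sum_{m\ge1}\saw{m\alpha}f(m/R)$. Let $\mathcal T$ be the linear span of the functions $f=(xf_0)'$, where $f_0(x)=\exp(-c_1\log^2(x/c_2))$ and $c_1,c_2>0$.

For such an $f$, the Mellin transform $f^*(s)=(1-s)f_0^*(s)$ has Gaussian decay in vertical strips. By \eqref{eq:mellin}, the only zero of $G^*$ in $\Re s>-1$ is a simple zero at $s=1$. So $f^*/G^*$ is the Mellin transform of a function $k_f$ which is $O(u^{-\beta})$ on $(0,\infty)$ for every $\beta>-1$, and
\begin{equation}\label{eq:deconv}
\Delta^f_\alpha(R)=\int_0^\infty\Delta_\alpha(Ru)\,k_f(u)\,\frac{du}u .
\end{equation}
Consequently, if $\Delta_\alpha$ is a power-log function up to $o(1)$, or up to $O(R^{\sigma'})$ with $0\le\sigma'<1$, then so is $\Delta^f_\alpha$. The exponents can be taken in $[0,1]$, because $\Delta_\alpha=O(R)$.

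Let $a_j$ be the partial quotients of an irrational $\alpha$, let $M_j/N_j$ be its convergents, and put $\vartheta_j=N_{j-1}/N_j=[0;a_j,\dots,a_1]$.

\begin{lem}\label{lem:cot}
Let $f$ belong to $\mathcal T+C_c^\infty(0,\infty)$, and put $\tilde f(k)=\int_0^\infty f(x)\sin(2\pi kx)\,dx$. Then, with an absolute implied constant,
\[
\Delta^f_\alpha(N_j)=(-1)^j\sum_{k\ge1,\ N_j\nmid k}\cot(\pi k\vartheta_j)\,\tilde f(k)+O\Bigl(\sup_x\,(1+x)^4|f(x)|\Bigr).
\]
In this sum, $|\cot(\pi k\vartheta_j)|\le Ck\max_{i\le j}a_i$.
\end{lem}

\begin{proof}For $iN_j\le m<(i+1)N_j$, we have $|\saw{m\alpha}-\saw{mM_j/N_j}|\le(i+1)/N_j$, except for at most $2i+3$ values of $m$. So we may replace $\alpha$ by $M_j/N_j$. Since $M_jN_{j-1}\equiv(-1)^{j-1}$ modulo $N_j$, the finite Fourier series of the sawtooth function reads
\[
\saw{mM_j/N_j}=\frac{(-1)^j}{2N_j}\sum_{k=1}^{N_j-1}\cot(\pi k\vartheta_j)\sin\frac{2\pi km}{N_j}.
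\]
Poisson summation for the odd extension of $f$ gives the formula. The last claim is the usual bound $\operatorname{dist}(k\vartheta_j,\Z)\ge1/(k(2+\max_{i\le j}a_i))$.
\end{proof}

\subsection{An irrational side never has a power-log expansion}

\begin{prop}\label{prop:no}
Let $\alpha$ be irrational. Then $\Delta_\alpha$ is not a power-log function up to $o(1)$, nor up to $O(R^{\sigma'})$ for any $\sigma'<\sigma(\alpha)$.
\end{prop}

\begin{proof}
Suppose first that the $a_j$ are unbounded. Let $j\to\infty$ along records, that is, indices with $a_j=\max_{i\le j}a_i$. Then $\vartheta_j\sim1/a_j$, so Lemma~\ref{lem:cot} and dominated convergence give, for each $\lambda>0$,
\[
\frac{(-1)^{j+1}}{a_j}\Delta^f_\alpha(\lambda N_j)\longrightarrow\int_0^\infty\saw{x}f(x/\lambda)\,dx .
\]
For $f=(xf_0)'$ we have $\int f=0$ and $\int xf\ne0$, so the limit is equivalent to $\lambda^2\int xf$ as $\lambda\to0$. For a small $\lambda$, it follows that $|\Delta^f_\alpha(\lambda N_j)|\asymp a_j$, and that $\Delta^f_\alpha(2\lambda N_j)/\Delta^f_\alpha(\lambda N_j)$ has a limit larger than $3$.

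For a non-zero power-log function with exponents at most $1$, the corresponding ratio has a limit at most $2$. So $\Delta^f_\alpha$ cannot agree with such a function up to $o(a_j)$ at these points. This excludes an error $o(1)$. It also excludes an error $O(R^{\sigma'})$, because $\sigma(\alpha)=\limsup\log a_j/\log N_j$, and this upper limit is attained along records.

Suppose now that the $a_j$ are bounded, so that $\sigma(\alpha)=0$. By \eqref{eq:upper}, an expansion would have the form $\Delta_\alpha=c\log R+C+o(1)$. Since $G^*$ has a simple pole at $0$ with residue $1/(\rho-1)$, \eqref{eq:deconv} would give
\begin{equation}\label{eq:limit}
\Delta^f_\alpha(R)\longrightarrow c(\rho-1)\int_0^\infty f(x)\frac{dx}x\qquad(f\in\mathcal T).
\end{equation}
Every $R\ge1$ is comparable to some $N_j$. So Lemma~\ref{lem:cot} bounds $|\Delta_\alpha^f(R)|$, uniformly in $R$, by a multiple of the norm $\max_{k\le3}\sup_x(1+x)^4|f^{(k)}(x)|$. Gaussian mollification in $\log x$ shows that the closure of $\mathcal T$ for this norm contains every $f\in C_c^\infty(0,\infty)$ with $\int f=0$. Thus \eqref{eq:limit} holds for these functions.

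Choose $\chi\in C_c^\infty(0,\infty)$ with $\sum_{i\in\Z}\chi(x+i)=1$, and put $f_l(x)=\chi(x)\sin(2\pi lx)$ for integers $l\ge1$. Then $\int f_l=0$, and $\tilde f_l(k)=\frac121_{k=l}$ for $k\ge1$. Lemma~\ref{lem:cot} and \eqref{eq:limit} give $\limsup_j|\cot(\pi l\vartheta_j)|\le C$, with $C$ independent of $l$. But by Dirichlet's theorem, for every $L$ and $j$ there is an $l\le L$ with $\operatorname{dist}(l\vartheta_j,\Z)<1/L$. For large $L$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}(1)]
Say $\mu(\alpha_1)<\mu(\alpha_2)=\mu$. If $\mu=2$, then $\alpha_1$ is rational and we use Theorem~\ref{thm:main}(1). If $\mu>2$, we use Theorem~\ref{thm:main}(2), together with the bound $\Delta_{\alpha_1}=O(R^{\sigma'})$ for some $\sigma'<\sigma(\alpha_2)$. In both cases Proposition~\ref{prop:no} excludes a power-log expansion. Combined with \eqref{eq:upper}, it shows that the upper limit equals $-1+\sigma(\alpha_2)/2=-\mu/(2\mu-2)$.

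Suppose that the weights are rational and that the series is D-finite. It is then a G-function, so its singularities are regular with rational exponents, by the theorem of Andr\'e, Chudnovsky and Katz (see \cite{BRS}). By singularity analysis, $n^{\rho+2}p_n(A,B)$ is a finite sum of terms $C\varsigma^nn^\beta(\log n)^k$ with $|\varsigma|=1$, up to $o(1)$. The same then holds for $\cA(n)$, up to $o(1)$ if $\mu=2$ and up to $O(n^\epsilon)$ otherwise.

Apply a polynomial in the shift $n\mapsto n+d$ that equals $1$ at $1$ and vanishes to high order at each $\varsigma^d\ne1$. This removes the oscillating terms, and it changes $\cA(n)$ by $o(1)$, by \eqref{eq:slow}. The result contradicts Proposition~\ref{prop:no} as before.
\end{proof}

\subsection{Two irrational sides}

\begin{proof}[Proof of Theorem~\ref{thm:no}(2)]
Fix $f=(xf_0)'\in\mathcal T$, and write $\ell(\alpha)=|(1,\alpha)|$. Suppose that uncountably many irrational values $\alpha_2=\alpha$ give a power-log expansion. By part (1), none of them is a Liouville number. By Theorem~\ref{thm:main}(1) and \eqref{eq:deconv},
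\[
\Delta^f_\alpha(R/\ell(\alpha))=\Delta^f_{\alpha_1}(R/\ell_1)+\mathcal P_\alpha(R)+E_\alpha(R).
\]
Here $E_\alpha$ is continuous on $[1,\infty)$ and tends to $0$, and $\mathcal P_\alpha$ is annihilated by an operator $\prod_{i\le k}(R\partial_R-\lambda_i)$ with $\lambda_i\in[0,1]$. The space $C_0[1,\infty)$ is separable. So we can find one such $\alpha$, and a sequence of such $\alpha'\ne\alpha$ with the same $k$, for which $\alpha'\to\alpha$ and $E_{\alpha'}\to E_\alpha$ uniformly. Say $\alpha'>\alpha$. Then
\[
\saw{m\alpha'}-\saw{m\alpha}=m(\alpha'-\alpha)-\#\{j\in\Z:m\alpha<j<m\alpha'\}.
\]

Let $X$ be the least $m\ge1$ for which the last set is non-empty, and put $T=\min(X,(\alpha'-\alpha)^{-1/2})$. Then $T\to\infty$. The thin sector between the two slopes contains $O(1+x^2)$ lattice points with $m\le xT$. Indeed, either these points are all multiples of the first one, or Pick's theorem applies.

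Along a subsequence, the measures $\sum_m(\saw{m\alpha'}-\saw{m\alpha})\delta_{m/T}$ therefore converge to $\nu=c\,x\,dx-\nu'$. Here $0\le c\le1$, and $\nu'$ is a positive measure on $[1,\infty)$ of at most quadratic growth. By the choice of $T$, either $c=1$ or $\nu'(\{1\})\ge1$.

The derivative of $\Delta^f_{\alpha'}$ is uniformly bounded, and $T(\alpha'-\alpha)\to0$. Hence, locally uniformly in $u>0$,
\[
(\mathcal P_{\alpha'}-\mathcal P_\alpha)(u\,\ell(\alpha)T)\longrightarrow\phi(u):=\int f(x/u)\,\nu(dx).
\]
So $\phi$ is annihilated by an operator of the same kind, of order $2k$, with all $\lambda_i\in[0,1]$. But $\phi(u)=O(u^2)$ as $u\to0$, which forces $\phi=0$.

Now $\phi=\phi_0-u\phi_0'$, where $\phi_0(u)=\int f_0(x/u)\,\nu(dx)$ is also $O(u^2)$. So $\phi_0=0$. Letting $u\to0$ gives $c=0$, and then $\nu'=0$ because $f_0>0$. This is a contradiction.
\end{proof}

\subsection{Effect of a modular transformation}\label{sec:modular}

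Let $\alpha$ be a non-Liouville slope of $K$, and let $M\in\mathrm{SL}_2(\Z)$ map $(1,\alpha)$ to $\eta\,(1,\alpha')$ with $\eta>0$. The contribution of this side to \eqref{eq:split} does not depend on the basis of $\Z^2$. The computation of Section~\ref{sec:bdry} is valid in any positively oriented basis whose first coordinate is positive along the side. Comparing \eqref{eq:oneside} in the two bases gives
\begin{equation}\label{eq:modular}
\Delta_{\alpha'}(\eta R)=\Delta_\alpha(R)+C+O(R^{-\delta}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
A rational slope is covered by \eqref{eq:upper}. For a quadratic slope, \eqref{eq:modular} holds with $\alpha'=\alpha$ and $\eta=\eta_k$. The errors are summable along $R,\eta R,\eta^2R,\dots$, so
\[
\Delta_\alpha(R)=\frac{C}{\log\eta}\log R+\Pi(\log R)+O(R^{-\delta}),
\]
where $\Pi$ is continuous and has period $\log\eta$. By Proposition~\ref{prop:no}, $\Pi$ is not constant. It remains to put $R=\sqrt n/\ell_k$.
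\end{proof}

\noindent\textbf{Remark:} Suppose that the slopes are not Liouville numbers, and that some $M\in\mathrm{SL}_2(\Z)$ maps the unit vector of one side to that of the other. Then \eqref{eq:modular} shows that $\cA(n)$ converges. This happens for the simple walk in a rotated quadrant. So the countable exceptional set in Theorem~\ref{thm:no}(2) cannot be omitted.

\appendix
\section{Proof of Lemmas~\ref{lem:barrier} and~\ref{lem:error}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
Put $s=\sin\rho\varphi$ and $f=|z|^\nu(s-\epsilon s^{3/2})$. Then
\[
\nabla^2f=|z|^{\nu-2}\Bigl[(\nu^2-\rho^2)s-\tfrac34\epsilon\rho^2s^{-1/2}+\epsilon\bigl(\tfrac94\rho^2-\nu^2\bigr)s^{3/2}\Bigr].
\]
For small $\epsilon$, the bracket is at most $-cs^{-1/2}$ if $|\nu|<\rho$, and at most $Cs-cs^{-1/2}$ if $\nu=\rho+2$. The third derivatives of $f$ are $O(|z|^{\nu-2}s^{-1/2}/\operatorname{dist}(z,\partial K))$. By Taylor's formula, $B_\nu=f(\cdot+z_1)$ has the required properties when $z_1$ is deep enough inside $K$.
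\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Put $\|f\|=\langle\bar h,|f|\rangle$ and $\beta=(1+\delta)/2$. We use only that $0<2\beta<\min(\rho,2)$, so the proof also covers Section~\ref{sec:liouville}. Integer parts are omitted. By \eqref{eq:res2},
\begin{equation}\label{eq:Rnorms}
\|\cR(m)\|\le Cm^{-1-\beta},\qquad \|r^2\cR(m)\|\le Cm^{-\beta},\qquad \|\cR(m)\|_{\ell^2}\le Cm^{-1-\beta-(\rho+1)/2}.
\end{equation}

\emph{Step 1: bounds on the kernel.} The function $v+B_0$ is superharmonic and comparable to $\bar h$. So $P_K^k\bar h\le C\bar h$, and likewise for $\hat P_K$. Let $s_k=\sup_KP_K^k1/\bar h$. Distinguish whether $D\ge\epsilon\sqrt k$ at time $k$. Using $\bar h\ge D^\rho$ in the first case and (F2) in the second, we get for large $k$
\[
s_{2k}\le C\epsilon^{-\rho}k^{-\rho/2}+C\epsilon s_k .
\]
Hence $s_k=O(k^{-\rho/2})$. Cutting a path into thirds and using (F1) gives $p_k(z,z')\le C\bar h(z)\bar h(z')k^{-\rho-1}$. Therefore
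\begin{equation}\label{eq:smooth}
\|P_K^kf\|\le C\|f\|,\qquad |P_K^kf|\le C\bar h\,k^{-\rho-1}\|f\|,\qquad \|P_K^kf\|_{\ell^2}\le Ck^{-(\rho+1)/2}\|f\| .
\end{equation}
The operator $P_K$ is a contraction of $\ell^2$. By \eqref{eq:Rnorms}, \eqref{eq:smooth} and Duhamel's formula on $[m/2,m]$, it suffices to prove that $\|\cE(m)\|=O(m^{-\beta})$.

\emph{Step 2: the error has almost no mass.} We have $\langle\hat v,p_m(\cdot,B)\rangle=\hat v(B)$, and
\[
\langle\hat v,U(m)\rangle\longrightarrow\frac{\sqrt{\det\Sigma}}d\int_Kh(u)\Phi(1,u)\,du=\frac1\kappa .
\]
So $\langle\hat v,\cE(m)\rangle$ tends to $0$. It changes by $-\langle\hat v,\cR(m)\rangle$ at each step, so it is $O(m^{-\beta})$.

\emph{Step 3: rescaling.} Suppose that $(1+m)^\beta\|\cE(m)\|$ is unbounded. Let $N\to\infty$ along its record times, and let $M\to\infty$ be the record values. Pairing $|\cE(m)|$ with $\hat B_{\rho+2}$ and summing the changes over time gives
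\begin{equation}\label{eq:tails}
\|\cE(m)\|+m^{-1}\|r^2\cE(m)\|\le CMm^{-\beta}\qquad(1\le m\le N).
\end{equation}
For $t\in\{1,\frac12,\frac14,\dots\}$ put $f_{N,t}=P_K^{tN/2}\cE(tN/2)$. By \eqref{eq:Rnorms}, $\|f_{N,t}-\cE(tN)\|=o(MN^{-\beta})$. Define
\[
g_{N,t}(u)=M^{-1}N^{\beta+1+\rho/2}f_{N,t}(\sqrt Nu),
\]
where $\sqrt Nu$ is rounded to the relevant coset of $\Lambda_0$.

By \eqref{eq:smooth}, $|g_{N,t}(u)|\le C_t(1+|u|)^\rho$. The same bound holds for the rescaled solution during its last $tN/4$ steps. On compact subsets of the interior of $K$, killing has a negligible effect during the last $\epsilon N$ steps as $\epsilon\to0$. So (F1) shows that the $g_{N,t}$ are asymptotically equicontinuous there. Along a subsequence they converge to functions $g_t$, for all our values of $t$.

By \eqref{eq:tails} no mass is lost at infinity, and by the uniform bound none is lost at $\partial K$. With Step 2, we obtain
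\[
g_1\ne0,\qquad \int_Khg_t=0,\qquad \int_Kh\,|g_t|\,(1+|u|^2/t)\,du\le Ct^{-\beta}.
\]

\emph{Step 4: the limit vanishes.} Let $\mathbf p_s$ be the heat kernel of Brownian motion killed on $\partial K$. By \eqref{eq:smooth} and Donsker's theorem, $g_1(u)=\int_K\mathbf p_{1-t}(u,u')g_t(u')\,du'$ for $t\le\frac12$. The classical series \cite{BS}
\[
\mathbf p_s(u,u')=\frac2{\theta s}e^{-(|u|^2+|u'|^2)/2s}\sum_{k\ge1}I_{k\rho}\Bigl(\frac{|u||u'|}s\Bigr)\sin k\rho\varphi\,\sin k\rho\varphi'
\]
shows that, for fixed $u$ and $s\in[\frac12,1]$, the ratio $\mathbf p_s(u,u')/h(u')$ differs from its value at $u'=0$ by $O(|u'|^{\min(\rho,2)})$. Since $\int hg_t=0$, we get $|g_1(u)|\le C_ut^{\min(\rho,2)/2-\beta}$. Letting $t\to0$ gives $g_1=0$, a contradiction.
\end{proof}

\end{document}
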